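\documentclass[12pt]{amsart}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=magenta]{hyperref}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\conv}{conv}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{{\mathfrak p}}

\begin{document}

\title[Dimension-free containments and the packing problem]{Symbolic polyhedron, dimension-free containments and the packing problem for squarefree monomial ideals}
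\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Symbolic power, containment problem, asymptotic resurgence, Newton polyhedron, symbolic polyhedron, Brian\c{c}on--Skoda theorem, Conforti--Cornu\'ejols conjecture}
\subjclass[2020]{13F20, 13B22, 05E40, 90C27}

\begin{abstract}
Let $I$ be a squarefree monomial ideal with $m$ minimal primes and asymptotic resurgence $\rho_a(I)$. We prove that $I^{(s)} \subseteq I^k$ whenever $s \ge (1+\eps)\rho_a(I)k + O(\eps^{-4}\log^2(2m/\eps))$, in any number of variables. For ideals of bounded big height or bounded generating degree, the error term has order $\log m$, and this is optimal. The method also gives: (a) a Brian\c{c}on--Skoda theorem whose shift is polylogarithmic in the number of Rees valuations; and (b) an asymptotic form of the Conforti--Cornu\'ejols conjecture. The exact conjecture remains open.
\end{abstract}

\maketitle

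\section{Introduction} \label{sec.intro}

The subject of this paper is the extent to which two polyhedra determine the containments between the symbolic and the ordinary powers of a squarefree monomial ideal. Let $I$ be such an ideal in $R = K[x_1, \dots, x_n]$, where $K$ is a field. Its symbolic polyhedron $\SP(I)$, introduced in \cite{CEHH17}, records the symbolic powers $I^{(s)}$. Its Newton polyhedron $\NP(I)$ records the integral closures $\overline{I^k}$. H\`a and Nguy$\tilde{\text{\^e}}$n \cite{HN21} studied both as Newton--Okounkov bodies, and used them to bound generating degrees of Rees algebras. Neither polyhedron sees the ordinary powers $I^k$ directly, and two well-known problems turn on this fact.

The first is the \emph{containment problem}: for which $s$ and $k$ is $I^{(s)} \subseteq I^k$? Write $h$ for the big height of $I$. The containment holds for $s \ge hk$ by \cite{ELS01, HH02}, and for monomial ideals it holds for $s \ge hk-h+1$ by \cite[Example 8.4.5]{BDH09}. For a given ideal, the best possible slope is the \emph{asymptotic resurgence} $\rho_a(I)$ of \cite{GHV13}. By the work of DiPasquale, Francisco, Mermin and Schweig \cite{DFMS19}, this is the least $\rho$ with $\rho\SP(I) \subseteq \NP(I)$; see also \cite{Vil23}. The known way to reach this slope is to combine their result with the Brian\c{c}on--Skoda theorem, as in \cite{DFMS19, DD21}. One obtains
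\begin{equation} \label{eq.known}
I^{(s)} \subseteq I^k \quad \text{for} \quad s \ge \rho_a(I)\,(k + \ell(I) - 1),
\end{equation}
where $\ell(I)$ is the analytic spread. Even in height two, $\ell(I)$ can be as large as $n$.

The second is the \emph{packing problem}. The conjecture of Conforti and Cornu\'ejols \cite{CC93} (see \cite{Cor01, D+18}) predicts that $I^{(k)} = I^k$ for all $k$ if $I$ has the packing property. Lehman's theorem \cite{Leh90} shows that such an ideal satisfies $\NP(I) = \SP(I)$. Thus $\rho_a(I) = 1$, and \eqref{eq.known} proves the conjecture up to a shift of $\ell(I)-1$.

We show that, at the cost of a factor $1+\eps$ in the slope, the analytic spread can be replaced by a power of the \emph{logarithm of the number of facets}. All logarithms are natural. For $m, W \ge 1$ and $0 < \eps \le 1$, put
\begin{equation} \label{eq.c}
c(m,W,\eps) = \frac{200L}{\eps^2}\, \min\left\{W, \frac{400L}{\eps^2}\right\}, \quad \text{where } L = \log\frac{20m}{\eps}.
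\end{equation}
For every $W$, this is at most $80000\,\eps^{-4}L^2$. We have not tried to optimize the constants. Let $d$ be the largest degree of a minimal generator of $I$. Our main result is the following.

\medskip

\noindent\textbf{Theorem \ref{thm.symbolic}.} Let $I$ be a squarefree monomial ideal with $m$ minimal primes, and let $0 < \eps \le 1$. Then
$$I^{(s)} \subseteq I^k \quad \text{for} \quad s \ge (1+\eps)\rho_a(I)\,k + c(m, \min\{h,d\}, \eps).$$

\medskip

Since $m \le n^h$, the error term is $O(\log n)$ for fixed $h$ and $\eps$. The order $\log m$ cannot be lowered even for $h = 2$. We deduce this from Lov\'asz's theorem on Kneser graphs in Example \ref{ex.Kneser}. Theorem \ref{thm.symbolic} also implies that the resurgence can be computed, up to a factor $1+\eps$, from $\rho_a(I)$ and a polylogarithmic number of containments; see Corollary \ref{cor.resurgence}.

The same argument applies to the facets of the Newton polyhedron, which correspond to the Rees valuations of $I$. It gives a theorem of Brian\c{c}on--Skoda type.

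\medskip

\noindent\textbf{Theorem \ref{thm.BS}.} Let $I$ be a squarefree monomial ideal with $r$ Rees valuations, and let $0 < \eps \le 1$. Then $\overline{I^s} \subseteq I^k$ if either
$$s \ge (1+\eps)k + c(r,d,\eps) \quad \text{or} \quad s \ge k + 16\,d\max\{2, \log r\}^2.$$

\medskip

In particular, if $\overline{I^{2k}} \not\subseteq I^k$, then the number of facets of $\NP(I)$ is at least exponential in $\sqrt{k}$. No such statement holds for monomial ideals that are not squarefree; see Example \ref{ex.nonsquarefree}. For the packing problem we obtain the following.

\medskip

\noindent\textbf{Theorem \ref{thm.packing}.} Let $I$ be a squarefree monomial ideal with $m$ minimal primes. Suppose that $I$ has the packing property or, more generally, that $\NP(I) = \SP(I)$. Let $0 < \eps \le 1$. Then $I^{(s)} \subseteq I^k$ if either
$$s \ge (1+\eps)k + 80000\,\eps^{-4}\log^2(20m/\eps) \quad \text{or} \quad s \ge k + 16\min\{h,d\}\max\{2, \log m\}^2.$$

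\medskip

In the language of optimization, every ideal clutter satisfies the max-flow min-cut relation up to a factor $1+o(1)$, once the minimum weight of a cover is large compared with $\log^2 m$. We also give an exact criterion, Theorem \ref{thm.test}. If each variable lies in at most $\delta$ minimal primes, then the first $\delta$ powers decide whether $I^{(k)} = I^k$ for all $k$. A test of this kind in terms of the number of generators is due to Monta\~no and N\'u\~nez-Betancourt \cite{MNB21}.

These results fall short of the Conforti--Cornu\'ejols conjecture. Theorem \ref{thm.packing} uses the packing property only through Lehman's theorem, and under the weaker hypothesis $\NP(I) = \SP(I)$ an error of order $\log m$ is unavoidable (Example \ref{ex.Q6}). Our bounds also do not improve on \eqref{eq.known} when $m$ is exponential in $n$.

The proofs divide a monomial by one generator of $I$ at a time. Each generator is drawn from a convex decomposition of the current exponent vector, as in \cite{CV02}. Progress is measured by an exponential potential, in the manner of Young \cite{You95}, with one term for each facet and none for the variables. A random generator may consume much of a nearly tight facet inequality. To prevent this, we first replace the monomial by a small random divisor, an idea borrowed from Karger's sampling method \cite{Kar99}. Solving a new linear program after each rounding step, with a squared logarithm as the total loss, is reminiscent of Karmarkar and Karp \cite{KK82}. For earlier dimension-free bounds, with a logarithmic slope in place of $\rho_a(I)$, see the work on polychromatic colourings in \cite{BPRS13} and its references.

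The paper is organized as follows. Section \ref{sec.prel} fixes notation and places the two polyhedra in a common setting. In Section \ref{sec.SP} we prove the sampling lemma and the potential estimate, and derive Theorem \ref{thm.symbolic}. Section \ref{sec.NP} removes the factor $1+\eps$ when the polyhedron is exactly $\NP(I)$, and contains Theorem \ref{thm.BS}. Section \ref{sec.packing} treats the packing problem.

\section{Preliminaries} \label{sec.prel}

Throughout, $I$ is a nonzero proper squarefree monomial ideal of $R$, and $\NN$ contains $0$. We denote by $G(I) \subseteq \{0,1\}^n$ the set of exponent vectors of the minimal monomial generators of $I$. Vectors are compared coordinatewise. For $w \in \NN^n$, we have $x^w \in I^k$ if and only if $w \ge g_1 + \dots + g_k$ for some $g_1, \dots, g_k \in G(I)$.

For a minimal prime $\pp$ of $I$, set $v_\pp(a) = \sum_{x_i \in \pp} a_i$. The \emph{Newton} and \emph{symbolic polyhedra} of $I$ are
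$$\NP(I) = \conv G(I) + \RR^n_{\ge 0} \quad \text{and} \quad \SP(I) = \{a \in \RR^n_{\ge 0} ~\big|~ v_\pp(a) \ge 1 \text{ for all } \pp\}.$$
We use the following membership criteria without further mention (see \cite[Section 2]{DFMS19}):
$$x^w \in \overline{I^k} \iff w \in k\NP(I), \qquad x^w \in I^{(s)} \iff w \in s\SP(I).$$
The \emph{resurgence} \cite{BH10} and the \emph{asymptotic resurgence} \cite{GHV13} are
$$\rho(I) = \sup\{s/k ~\big|~ I^{(s)} \not\subseteq I^k\} \quad \text{and} \quad \rho_a(I) = \sup\{s/k ~\big|~ I^{(st)} \not\subseteq I^{kt} \text{ for all } t \gg 0\}.$$

\begin{lemma} \label{lem.rho}
The least real number $\rho \ge 1$ with $\rho\SP(I) \subseteq \NP(I)$ is $\rho_a(I)$.
\end{lemma}

\begin{proof}
By \cite[Corollary 4.14]{DFMS19}, we have $\rho_a(I) = \sup\{s/k ~\big|~ I^{(s)} \not\subseteq \overline{I^k}\}$. This number is at least $1$. If $\rho\SP(I) \subseteq \NP(I)$ and $s/k \ge \rho$, then $s\SP(I) \subseteq k\NP(I)$. Hence $\rho_a(I) \le \rho$.

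Conversely, let $a \in \SP(I)$ be rational and let $s/k > \rho_a(I)$. After scaling $s$ and $k$, we may assume that $sa$ is integral. Then $x^{sa} \in I^{(s)} \subseteq \overline{I^k}$, so $(s/k)a \in \NP(I)$. Since $\NP(I)$ is closed, it contains $\rho_a(I)\SP(I)$.
\end{proof}

\begin{definition} \label{def.system}
Let $\rho \ge 1$. A \emph{$\rho$-system} for $I$ is a list $v_1, \dots, v_m$ of linear forms on $\RR^n$, with coefficients in $[0,1]$, such that the polyhedron
$$\Delta = \{a \in \RR^n_{\ge 0} ~\big|~ v_j(a) \ge 1 \text{ for } j = 1, \dots, m\}$$
satisfies $\rho\Delta \subseteq \NP(I) \subseteq \Delta$. Its \emph{width} is $W = \max\{v_j(g) ~\big|~ 1 \le j \le m,\ g \in G(I)\}$. For $w \in \NN^n$, we write $\tau(w) = \min_j v_j(w)$.
\end{definition}

Note that $v_j(g) \ge 1$ for all $j$ and all $g \in G(I)$. In particular, $W \ge 1$, and subtracting an element of $G(I)$ lowers $\tau$ by at least $1$.

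\begin{lemma} \label{lem.systems}
The ideal $I$ has the following two systems.
\begin{enumerate}
\item The forms $v_\pp$ are a $\rho_a(I)$-system of width at most $\min\{h,d\}$, with $\Delta = \SP(I)$.
\item If $I$ has $r$ Rees valuations, then there is a $1$-system of $r$ forms and of width at most $d$, with $\Delta = \NP(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{lem.rho}. For (2), recall that the Rees valuations of $I$ correspond to the facets of $\NP(I)$ that do not lie in a coordinate hyperplane \cite[Theorem 10.3.5]{HS06}. Such a facet is given by an inequality $v(a) \ge 1$, where $v$ has nonnegative coefficients. These inequalities and $a \ge 0$ define $\NP(I)$.

Suppose that the $i$-th coefficient of $v$ is positive. The coordinate $a_i$ then vanishes on the recession cone of the facet, but not on the facet itself. Hence the facet contains some $g \in G(I)$ with $g_i = 1$, and the coefficient is at most $v(g) = 1$. The bound on the width follows.
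\end{proof}

In the next lemma and below, all probability spaces are finite, and outcomes of probability zero are discarded.

\begin{lemma} \label{lem.random}
Fix a $\rho$-system for $I$, and let $w \in \NN^n$ with $t = \tau(w) > 0$. There is a random element $g$ of $G(I)$ such that $\EE g \le \rho w/t$ and, for every outcome, $g \le w$.
\end{lemma}

\begin{proof}
We have $w/t \in \Delta$, so $\rho w/t \in \NP(I)$. Thus $\rho w/t$ dominates a convex combination of elements of $G(I)$, and we use its coefficients as probabilities. If $w_i = 0$, then $\EE g_i = 0$, so $g_i = 0$. If $w_i \ge 1$, then $g_i \le w_i$ because $I$ is squarefree.
\end{proof}

We shall need the Chernoff bounds in the following form (see \cite[Chapter 1]{DP09}). If $X$ is a sum of independent random variables with values in $[0,1]$, if $\mu = \EE X$, and if $0 < \eta < 1$, then
\begin{equation} \label{eq.Chernoff}
\PP\big(X < (1-\eta)\mu\big) \le e^{-\eta^2\mu/2} \quad \text{and} \quad \PP(X > 2\mu) \le e^{-\mu/3}.
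\end{equation}

\section{Symbolic polyhedron and the containment problem} \label{sec.SP}

In this section we fix a $\rho$-system $v_1, \dots, v_m$ for $I$, of width $W$. The first lemma shows that a random generator can be made to use only a small share of every $v_j(w)$, however large $W$ is, with little change in its mean.

\begin{lemma} \label{lem.sampling}
Let $0 < \eta \le 1/2$ and $q \ge 2\eta^{-2}\log(2m/\eta)$. Let $w \in \NN^n$ with $t = \tau(w) \ge q$. There is a random element $g$ of $G(I)$ such that
$$\EE g \le \frac{\rho}{(1-\eta)^2}\cdot\frac{w}{t}$$
and, for every outcome, $g \le w$ and $v_j(g) \le 2q\,v_j(w)/t$ for all $j$.
\end{lemma}

\begin{proof}
Keep each of the $w_1 + \dots + w_n$ variable factors of $x^w$ independently with probability $q/t$, and let $x^{w'}$ be the product of the factors kept. The coefficients of $v_j$ lie in $[0,1]$. Therefore $v_j(w')$ is a sum of independent random variables with values in $[0,1]$, and its mean is $\mu_j = q\,v_j(w)/t \ge q$. Let $A$ be the event that
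$$(1-\eta)\mu_j \le v_j(w') \le 2\mu_j \quad \text{for all } j.$$
By \eqref{eq.Chernoff}, we have
$$1 - \PP(A) \le m\big(e^{-\eta^2q/2} + e^{-q/3}\big) \le 2m\,e^{-\eta^2q/2} \le \eta.$$

Draw $w'$ conditionally on $A$, so that $\tau(w') \ge (1-\eta)q$. Then draw $g$ by applying Lemma \ref{lem.random} to $w'$. We always have $g \le w' \le w$, and so $v_j(g) \le v_j(w') \le 2\mu_j$. Finally,
$$\EE g \le \frac{\rho\,\EE(w' \mid A)}{(1-\eta)q} \le \frac{\rho\,\EE w'}{(1-\eta)q\,\PP(A)} \le \frac{\rho}{(1-\eta)^2}\cdot\frac{w}{t}. \qedhere$$
\end{proof}

One generator can lower $\tau$ by much more than its average contribution, so we follow a smoothed minimum instead. For $\lambda > 0$, define
$$F_\lambda(w) = -\frac{1}{\lambda}\log\sum_{j=1}^m e^{-\lambda v_j(w)}.$$
Clearly,
\begin{equation} \label{eq.F}
\tau(w) - \frac{\log m}{\lambda} \le F_\lambda(w) \le \tau(w).
\end{equation}

\begin{lemma} \label{lem.step}
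Let $\alpha \ge 1$, $B > 0$, $0 < \kappa \le 1$ and $\Lambda \ge 2$, and set $\lambda = \kappa/B$. Let $w \in \NN^n$ with $t = \tau(w) \ge \Lambda/\lambda$. Suppose that $g$ is a random element of $G(I)$ such that $\EE g \le \alpha w/t$ and, for every outcome, $g \le w$ and $v_j(g) \le B\,v_j(w)/t$ for all $j$. Then some outcome satisfies
$$F_\lambda(w) - F_\lambda(w-g) \le 1 + (1 + me^{-\Lambda})\,e^{2\kappa}\left(\alpha - 1 + \frac{\alpha\Lambda}{\lambda t}\right).$$
\end{lemma}

\begin{proof}
Put $\theta = \lambda t$ and $u_* = \Lambda/\theta$, so that $0 < u_* \le 1$. For each $j$, put
$$u_j = \frac{v_j(w)}{t} - 1, \qquad Y_j = v_j(g) - 1, \qquad p_j = \frac{e^{-\theta u_j}}{\sum_{l=1}^m e^{-\theta u_l}}.$$
All $u_j$ are nonnegative and one of them is $0$, so $p_j \le e^{-\theta u_j}$. By the definition of $F_\lambda$,
\begin{equation} \label{eq.drop}
F_\lambda(w) - F_\lambda(w-g) = 1 + \frac{1}{\lambda}\log\sum_{j=1}^m p_je^{\lambda Y_j}.
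\end{equation}

The hypotheses give $0 \le \lambda Y_j \le \kappa(1+u_j)$ and $\EE Y_j \le \alpha - 1 + \alpha u_j$. Since $e^y \le 1 + ye^y$ for $y \ge 0$, it follows that
$$\EE e^{\lambda Y_j} \le 1 + \lambda H(u_j), \quad \text{where } H(u) = (\alpha - 1 + \alpha u)\,e^{\kappa(1+u)}.$$
The function $H$ is increasing on $[0,\infty)$. On the other hand, $e^{-\theta u}H(u)$ is nonincreasing on $[u_*, \infty)$. Indeed, on that interval its logarithmic derivative is
$$-\theta + \kappa + \frac{\alpha}{\alpha - 1 + \alpha u} \le -\theta + 1 + \frac{1}{u_*} \le \frac{2 - \Lambda}{u_*} \le 0.$$
Treating the indices with $u_j \le u_*$ and those with $u_j > u_*$ separately, we get
$$\sum_{j=1}^m p_jH(u_j) \le H(u_*) + m\,e^{-\theta u_*}H(u_*) \le (1 + me^{-\Lambda})\,e^{2\kappa}(\alpha - 1 + \alpha u_*).$$
Choose an outcome for which $\sum_j p_je^{\lambda Y_j}$ is at most its mean. The assertion follows from \eqref{eq.drop} and the inequality $\log(1+y) \le y$.
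\end{proof}

We now iterate these two lemmas.

\begin{proposition} \label{prop.main}
Let $0 < \eps \le 1$, and let $w \in \NN^n$ satisfy $\tau(w) \ge (1+\eps)\rho k + c(m,W,\eps)$. Then $x^w \in I^k$.
\end{proposition}

\begin{proof}
Set
$$\eta = \frac{\eps}{10}, \quad \Lambda = \log\frac{2m}{\eta}, \quad B = \min\left\{W, \frac{4\Lambda}{\eta^2}\right\}, \quad \lambda = \frac{\eta}{B}, \quad t_0 = \frac{B\Lambda}{\eta^2}, \quad \alpha = \frac{\rho}{(1-\eta)^2}.$$
Then $\Lambda > 2$ and $me^{-\Lambda} = \eta/2$. Also, $\Lambda/\lambda = \eta t_0$ and $c(m,W,\eps) = 2t_0$.

Consider any $z \in \NN^n$ with $t = \tau(z) \ge t_0$. We claim that there is a random generator as required in Lemma \ref{lem.step}, with $z$ in place of $w$. If $B = W$, it is given by Lemma \ref{lem.random}, because $v_j(g) \le W \le W v_j(z)/t$. Otherwise, it is given by Lemma \ref{lem.sampling} with $q = B/2 \le t_0$.

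Apply Lemma \ref{lem.step} with $\kappa = \eta$, noting that $\Lambda/(\lambda t) \le \eta$. We obtain $g \in G(I)$ with $g \le z$ and
\begin{align*}
F_\lambda(z) - F_\lambda(z-g) &\le 1 + (1+\eta/2)\,e^{2\eta}\big(\alpha(1+\eta) - 1\big) \\
&\le \rho\,\frac{(1+\eta/2)\,e^{2\eta}\,(1+\eta)}{(1-\eta)^2} \le \rho\,e^{6\eta} \le (1+\eps)\rho.
\end{align*}
Here we used that $-2\log(1-\eta) \le 5\eta/2$ for $\eta \le 1/10$, and that $e^{0.6\eps} \le 1+\eps$ for $0 \le \eps \le 1$.

Starting from $w$, subtract such generators one after another for as long as $\tau \ge t_0$. Each step lowers $\tau$ by at least $1$. The process therefore stops after some number $N$ of steps, at a vector $w' \in \NN^n$ with $\tau(w') < t_0$. In particular, $x^w \in I^N$. Since $(\log m)/\lambda \le \Lambda/\lambda \le t_0$, the inequalities \eqref{eq.F} give
$$t_0 > F_\lambda(w') \ge F_\lambda(w) - N(1+\eps)\rho \ge \tau(w) - t_0 - N(1+\eps)\rho.$$
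Hence $N(1+\eps)\rho > \tau(w) - 2t_0 \ge k(1+\eps)\rho$, and so $N > k$.
\end{proof}

\begin{theorem} \label{thm.symbolic}
Let $I$ be a squarefree monomial ideal with $m$ minimal primes and big height $h$, generated in degrees at most $d$. Let $0 < \eps \le 1$. Then
$$I^{(s)} \subseteq I^k \quad \text{for} \quad s \ge (1+\eps)\rho_a(I)\,k + c(m, \min\{h,d\}, \eps).$$
\end{theorem}

\begin{proof}
For the system in Lemma \ref{lem.systems}.(1), every monomial $x^w \in I^{(s)}$ has $\tau(w) \ge s$. Apply Proposition \ref{prop.main}, and note that $c(m,W,\eps)$ is nondecreasing in $W$.
\end{proof}

The next example shows that, for fixed $h$ and small fixed $\eps$, the order of the error term is optimal.

\begin{example} \label{ex.Kneser}
Let $b \ge 1$. Consider the Kneser graph whose vertices are the $2b$-element subsets of $\{1, \dots, 5b\}$, two subsets being adjacent when they are disjoint. Its chromatic number is $b+2$ by \cite{Lov78}. Let $J$ be the intersection of the primes $(x_U, x_V)$ over all edges $UV$. Then $h = 2$ and $m \le 3^{5b}$, and the squarefree monomials in $J$ correspond to the vertex covers of the graph.

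We first check that $\rho_a(J) \le 6/5$. Let $a \in \SP(J)$. Choose $y \in (0,1/2)$ and $i \in \{1, \dots, 5b\}$ uniformly and independently, and set
$$C = \{U ~\big|~ a_U \ge 1-y\} \cup \{U ~\big|~ a_U \ge y \text{ and } i \notin U\}.$$
Let $UV$ be an edge with $a_U, a_V < 1-y$. Then $a_U, a_V > y$, and $i$ lies outside at least one of $U$ and $V$. Thus $C$ is always a vertex cover. The probability that $U \in C$ is $6a_U/5$ if $a_U \le 1/2$, and is $(4a_U+1)/5$ if $1/2 \le a_U \le 1$. In all cases it is at most $6a_U/5$. Hence $6a/5 \in \NP(J)$, and Lemma \ref{lem.rho} applies.

The monomial $\prod_U x_U^b$ lies in $J^{(2b)}$. If it belonged to $J^{b+1}$, there would be $b+1$ vertex covers with no vertex in common. Their complements would colour the graph with $b+1$ colours. Hence $J^{(2b)} \not\subseteq J^{b+1}$. For $\eps \le 1/4$, any error term valid in Theorem \ref{thm.symbolic} must therefore exceed
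$$2b - \frac{3}{2}(b+1) \ge \frac{\log m}{11} - \frac{3}{2}.$$
\end{example}

DiPasquale and Drabkin \cite{DD21} used the Brian\c{c}on--Skoda theorem to bound the exponents at which $\rho(I)$ can exceed $\rho_a(I)$. Theorem \ref{thm.symbolic} gives a bound that does not involve the number of variables.

\begin{corollary} \label{cor.resurgence}
In the setting of Theorem \ref{thm.symbolic}, write $c = c(m, \min\{h,d\}, \eps)$. If $I^{(s)} \not\subseteq I^k$ and $s/k \ge (1+2\eps)\rho_a(I)$, then $s < 3c/\eps$. Consequently, $\rho(I)$ is determined up to a factor $1+2\eps$ by $\rho_a(I)$ and the containments $I^{(s)} \subseteq I^k$ with $k \le s < 3c/\eps$.
\end{corollary}

\begin{proof}
We have $(1+2\eps)\rho_a(I)k \le s < (1+\eps)\rho_a(I)k + c$. Thus $\rho_a(I)k < c/\eps$, and $s < (1+2\eps)c/\eps \le 3c/\eps$. The last assertion follows since $1 \le \rho_a(I) \le \rho(I)$.
\end{proof}

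\begin{question} \label{quest.log}
For fixed $\eps$, does Theorem \ref{thm.symbolic} hold with an error term $O(\log m)$ that is independent of $h$ and $d$?
\end{question}

\section{Newton polyhedron and the Brian\c{c}on--Skoda theorem} \label{sec.NP}

In this section we fix a $1$-system $v_1, \dots, v_m$ for $I$, of width $W$. A random generator then takes exactly $1$ from each form that attains the minimum $\tau(w)$. This allows us to dispense with the factor $1+\eps$.

\begin{lemma} \label{lem.exact}
If $w \in \NN^n$ and $\tau(w) \ge m$, then there is $g \in G(I)$ with $g \le w$ and $\tau(w-g) = \tau(w) - 1$.
\end{lemma}

\begin{proof}
Let $t = \tau(w)$, and let $g$ be as in Lemma \ref{lem.random}. Put $s_j = v_j(w) - t$ and $Y_j = v_j(g) - 1$. Then $Y_j \ge 0$ and $\EE Y_j \le s_j/t$. In particular, $Y_j = 0$ for every outcome if $s_j = 0$. Moreover,
$$\EE\sum_{j \,:\, s_j > 0} \frac{Y_j}{s_j} \le \frac{m}{t} \le 1.$$
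Hence some outcome has $Y_j \le s_j$ for all $j$. For that outcome, $v_j(w-g) = t - 1 + s_j - Y_j \ge t-1$ for all $j$. The inequality $\tau(w-g) \le t-1$ always holds.
\end{proof}

\begin{proposition} \label{prop.additive}
Let $\Lambda = \max\{2, \log m\}$. If $w \in \NN^n$ and $\tau(w) \ge k + 16W\Lambda^2$, then $x^w \in I^k$.
\end{proposition}

\begin{proof}
First apply Lemma \ref{lem.exact} for as long as $\tau \ge m$. After some number $N_1$ of steps, we reach $w' \in \NN^n$ with $\tau(w') = \tau(w) - N_1 < m$.

Next, set $\lambda = 1/W$ and $t_0 = W\Lambda \ge 2$. Let $z \in \NN^n$ with $t = \tau(z) \ge t_0$. Apply Lemmas \ref{lem.random} and \ref{lem.step} with $\alpha = \kappa = 1$ and $B = W$. Since $me^{-\Lambda} \le 1$, we obtain $g \in G(I)$ with $g \le z$ and
$$F_\lambda(z) - F_\lambda(z-g) \le 1 + 2e^2\,\frac{t_0}{t} \le 1 + \frac{15t_0}{t}.$$
Starting from $w'$, subtract such generators for as long as $\tau \ge t_0$, and let $N_2$ be the number of steps taken. The values of $t$ at which these steps occur lie in $[2,m)$ and are at least $1$ apart. The sum of their reciprocals is therefore at most $\int_1^m dy/y \le \Lambda$. By \eqref{eq.F}, we get
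$$t_0 > \tau(w') - W\Lambda - N_2 - 15t_0\Lambda.$$
It follows that
$$N_1 + N_2 > \tau(w) - 2W\Lambda - 15W\Lambda^2 \ge \tau(w) - 16W\Lambda^2 \ge k.$$
Since $x^w \in I^{N_1+N_2}$, the proof is complete.
\end{proof}

\begin{theorem} \label{thm.BS}
Let $I$ be a squarefree monomial ideal with $r$ Rees valuations, generated in degrees at most $d$. Let $0 < \eps \le 1$. Then $\overline{I^s} \subseteq I^k$ if either
$$s \ge (1+\eps)k + c(r,d,\eps) \quad \text{or} \quad s \ge k + 16\,d\max\{2, \log r\}^2.$$
Moreover, $\overline{I^k} = I\,\overline{I^{k-1}}$ for all $k \ge r$.
\end{theorem}

\begin{proof}
For the system in Lemma \ref{lem.systems}.(2), we have $x^w \in \overline{I^s}$ if and only if $\tau(w) \ge s$. The three assertions now follow from Proposition \ref{prop.main}, Proposition \ref{prop.additive} and Lemma \ref{lem.exact}, respectively.
\end{proof}

The last assertion may be compared with \cite[Theorem 5.1]{Sin07}, which gives the same equality for $k \ge \ell(I)$; see also \cite[Corollary 6.12]{HN21}. Taking $\eps = 1/2$ in the first assertion shows that $\overline{I^{2k}} \not\subseteq I^k$ forces $\log(40r) > \sqrt{k}/1600$.

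The following two examples show that the hypothesis and the logarithmic error in Theorem \ref{thm.BS} are both needed.

\begin{example} \label{ex.nonsquarefree}
The ideal $(x_1^2, \dots, x_n^2)$ is generated by quadrics and has one Rees valuation. The monomial $x_1 \cdots x_n$ lies in the integral closure of its $\lfloor n/2 \rfloor$-th power, but not in the ideal itself. Thus Theorem \ref{thm.BS} fails for monomial ideals that are not squarefree.
\end{example}

\begin{example} \label{ex.Q6}
Let $Q = (x_1x_2x_3,\ x_1x_5x_6,\ x_2x_4x_6,\ x_3x_4x_5)$. This ideal has seven minimal primes, each of height at least two, and it satisfies $\NP(Q) = \SP(Q)$; see \cite[Example 6.14]{HN21}. Let $I$ be the sum of $b$ copies of $Q$ in disjoint sets of variables. Then $d = 3$ and $m = 7^b$.

Write $a \in \SP(I)$ as $a^1 + \dots + a^b$ according to the copies, and let $t_i$ be the minimum of $v_\pp(a^i)$ over the minimal primes $\pp$ of the $i$-th copy. Then $\sum_i t_i \ge 1$, and $a^i/t_i \in \NP(I)$ whenever $t_i > 0$. Hence $\NP(I) = \SP(I)$. In particular, $I$ has at most $7^b$ Rees valuations.

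The product of all the variables lies in $I^{(2b)} = \overline{I^{2b}}$. It does not lie in $I^{b+1}$, because any two generators of $Q$ share a variable. Thus an error of order $\log r$ in Theorem \ref{thm.BS}, and of order $\log m$ in Theorem \ref{thm.packing} below, is necessary when $\eps$ is a fixed number less than $1$, even for ideals generated by cubics.
\end{example}

\section{Symbolic powers and the packing problem} \label{sec.packing}

The ideal $I$ has the \emph{packing property} if every nonzero proper ideal obtained from $I$ by setting some variables (possibly none) equal to $0$ or $1$ contains a regular sequence of monomials whose length is its height. It is a consequence of Lehman's theorem that the packing property implies $\NP(I) = \SP(I)$; see \cite{Leh90} and \cite[Chapters 1 and 4]{Cor01}.

\begin{theorem} \label{thm.packing}
Let $I$ be a squarefree monomial ideal with $m$ minimal primes and big height $h$, generated in degrees at most $d$. Suppose that $I$ has the packing property or, more generally, that $\NP(I) = \SP(I)$. Let $0 < \eps \le 1$. Then $I^{(s)} \subseteq I^k$ if either
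$$s \ge (1+\eps)k + 80000\,\eps^{-4}\log^2(20m/\eps) \quad \text{or} \quad s \ge k + 16\min\{h,d\}\max\{2, \log m\}^2.$$
\end{theorem}

\begin{proof}
By Lemmas \ref{lem.rho} and \ref{lem.systems}.(1), the forms $v_\pp$ are a $1$-system of width at most $\min\{h,d\}$. Apply Propositions \ref{prop.main} and \ref{prop.additive}.
\end{proof}

For ideals of a fixed big height, Theorem \ref{thm.packing} proves the Conforti--Cornu\'ejols conjecture up to a shift of $O(\log^2 n)$, where \eqref{eq.known} allows a shift as large as $n-1$. Our last result limits the exponent at which equality can first fail. Its proof relaxes a single variable, much as contractions are used in the study of minimally non-packing clutters in \cite{CGM00}.

\begin{theorem} \label{thm.test}
Let $I$ be a squarefree monomial ideal, and suppose that each variable lies in at most $\delta$ minimal primes of $I$. If $I^{(k)} = I^k$ for all $k \le \delta$, then $I^{(k)} = I^k$ for all $k$.
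\end{theorem}

\begin{proof}
Let $k$ be the least integer with $I^{(k)} \ne I^k$. We must show that $k \le \delta$. Lowering to $k$ every exponent that exceeds $k$ keeps a monomial in $I^{(k)} \setminus I^k$. We may therefore choose $w$ maximal among the vectors in $\{0, \dots, k\}^n$ with $x^w \in I^{(k)} \setminus I^k$.

If every entry of $w$ were $0$ or $k$, then $x^w$ would be the $k$-th power of a monomial lying in every minimal prime, and hence in $I$. Thus $0 < w_i < k$ for some $i$. Let $e_i$ be the $i$-th unit vector. By the maximality of $w$, there are $g_1, \dots, g_k \in G(I)$ with
$$g_1 + \dots + g_k \le w + e_i.$$

Fix $l \in \{1, \dots, k\}$. Since $w_i \ge 1$, we have $g_l \le w$. Since $x^w \notin I^k$, we have $x^{w-g_l} \notin I^{k-1} = I^{(k-1)}$. Hence some minimal prime $\pp_l$ satisfies $v_{\pp_l}(w - g_l) \le k-2$. It follows that
$$k-1 \le \sum_{j \ne l} v_{\pp_l}(g_j) \le v_{\pp_l}(w - g_l) + v_{\pp_l}(e_i) \le k-1.$$
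Equality holds throughout, so $x_i \in \pp_l$ and $v_{\pp_l}(g_j) = 1$ for all $j \ne l$. On the other hand, $v_{\pp_l}(w) \ge k$ gives $v_{\pp_l}(g_l) \ge 2$. The primes $\pp_1, \dots, \pp_k$ are therefore distinct, and they all contain $x_i$. Thus $k \le \delta$.
\end{proof}

\begin{example} \label{ex.pentagon}
Let $I$ be the edge ideal of the $5$-cycle. Each variable lies in three of its five minimal primes. We have $I^{(2)} = I^2$, since the graph has no triangle, while $x_1 \cdots x_5 \in I^{(3)} \setminus I^3$. The bound in Theorem \ref{thm.test} is therefore attained for $\delta = 3$.
\end{example}

The big height in Example \ref{ex.Q6} grows with $b$, and the ideals in Example \ref{ex.Kneser} have $\NP(J) \ne \SP(J)$. Neither example rules out the following strengthening of Theorem \ref{thm.packing}.

\begin{question} \label{quest.height}
Is there a function $f$ such that $I^{(k+f(h))} \subseteq I^k$ for all $k$, whenever $I$ is a squarefree monomial ideal of big height $h$ with $\NP(I) = \SP(I)$?
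\end{question}

\end{document}
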